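# A Jordan theorem for measure preserving actions, and maximal discrete subgroups of full groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev, Carderi, Thom and Tucker-Drob showed that, under mixing hypotheses, adjoining to a group Γ an element of its full group with support of measure less than 1/3 destroys discreteness. We remove the restriction on the support for mixed identity free groups acting with mixing of all orders, and for mixing actions of torsion-free groups with non-trivial centre. In these cases Γ is itself a maximal discrete subgroup of its full group. The proof rests on a measurable analogue of Jordan's theorem on primitive permutation groups. We also improve their constant 1/2 for arbitrary ergodic actions of mixed identity free groups.

## 1. Introduction

For a measure preserving transformation $g$ of a probability space $(X,\mu)$, let $F(g)$ be its fixed set and $S(g)=X\setminus F(g)$ its support. For a group $G$ of such transformations put
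$$\delta(G)=\inf\{\mu(S(g)):g\in G,\ g\neq1\}.$$
We call $G$ *discrete* if $\delta(G)>0$. A group $\Gamma$ is *mixed identity free* (MIF) if no non-trivial element of $\Gamma*\mathbb Z$ vanishes identically on $\Gamma$. Throughout, $\Gamma$ is countably infinite, and its actions preserve a standard probability measure.

### Known results

Alekseev, Carderi, Thom and Tucker-Drob proved the following.

* **[ACTT, Theorem 1.1].** Suppose that $\Gamma$ is MIF and acts freely and weakly mixingly, or that $\Gamma$ is torsion-free and acts faithfully and mixingly. If $g\ne1$ lies in the full group and $\mu(S(g))<1/3$, then $\langle\Gamma,g\rangle$ is not discrete. Hence $\Gamma$ is contained in some maximal discrete subgroup.
* **[ACTT, Theorem 1.2].** A faithful, ergodic, discrete action of a MIF group has $\delta(\Gamma)\ge1/2$.

They ask when a given discrete subgroup is itself maximal discrete. Following Glasner, they also ask whether $1/2$ can be replaced by $1$ in the second result. This is known for compact actions [ACTT, Theorem 1.3]. Chakraborty [C] proved it for generalized Bernoulli actions, affine actions on compact abelian groups, and actions with atomic stabilizer distribution. I know of no earlier improvement of the constants in the two general theorems.

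### New results

An action is *mixing of all orders* if $\mu(\bigcap_{i\le r}\gamma_{i,n}^{-1}A_i)\to\prod_{i\le r}\mu(A_i)$ whenever $\gamma_{i,n}\gamma_{j,n}^{-1}\to\infty$ for all $i\ne j$. Bernoulli shifts have this property.

**Theorem A.** *Let $\Gamma\curvearrowright(X,\mu)$ be essentially free. Assume that either*

1. *$\Gamma$ is MIF and the action is mixing of all orders, or*
2. *$\Gamma$ is torsion-free with non-trivial centre and the action is mixing.*

*Then $\langle\Gamma,g\rangle$ is non-discrete for every element $g\notin\Gamma$ of the full group. That is, $\Gamma$ is a maximal discrete subgroup of its full group.*

This conclusion is the strongest possible. It applies, for example, to Bernoulli shifts of non-abelian free groups and to every mixing action of $\mathbb Z^d$. In particular, the hyperfinite full group has an infinite cyclic maximal discrete subgroup.

The next result has exactly the hypotheses of [ACTT, Theorem 1.2].

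**Theorem B.** *Every faithful, ergodic, discrete action of a MIF group $\Gamma$ has $\delta(\Gamma)>0.51$.*

The gain is small, but it shows that $1/2$, where the commutator estimate of [ACTT] stops, is not the optimal constant.

Our main tool is the following theorem, which makes no algebraic assumption and no assumption on the size of supports. A group is *totally ergodic* on an invariant set if all its finite index subgroups are ergodic on that set.

**Theorem C.** *Let $G$ be a discrete group of automorphisms of a probability algebra. Suppose that a subgroup $K$ acts trivially outside a non-null set $J$ and totally ergodically on $J$. Then every $G$-translate of $J$ is equal to $J$ or disjoint from $J$.*

Ergodicity alone is not enough. The group $\bigcup_n\mathrm{GL}_n(\mathbb F_2)$ acts discretely on $\mathbb F_2^{\mathbb N}$, and the maps $x\mapsto x+x_1v$, with $v$ finitely supported and $v_1=0$, act ergodically on their support $\{x_1=1\}$.

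**Corollary D.** *Let a MIF group act faithfully and ergodically. If some non-trivial subgroup has a non-null fixed set and is totally ergodic on its support, then the action is not discrete.*

Glasner's question remains open in general. Also, Theorem A does not cover every action in [ACTT, Theorem 1.1]: case 1 assumes more mixing, and case 2 assumes a non-trivial centre.

**Sources of ideas.** Theorem C is modelled on the theory of Jordan sets in permutation groups [DM, §7.4]. Lemma 2 below is a variant of [ACTT, Lemma 3.2]. Making a word non-trivial by prescribing a trajectory is standard for highly transitive groups; compare [HO, §5]. The use of 3-cycles of a commutator in Theorem B comes from work of Bamberg, Gill, Hayes, Helfgott, Seress and Spiga [B+] on symmetric groups. The independence available there is missing here, and we replace it with an inequality from additive combinatorics.

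## 2. Preliminaries

Sets are taken modulo null sets. Probability algebras need not be separable. For an automorphism $g$, the set $F(g)$ is the largest set all of whose subsets are fixed by $g$. Write $G_C=\{g\in G:C\subset F(g)\}$ and $[a,b]=aba^{-1}b^{-1}$.

**Averaging.** If a group $L$ is ergodic on $Y$ and $A\subset Y$, the mean ergodic theorem places $\frac{\mu(A)}{\mu(Y)}1_Y$ in the $L^2$-closed convex hull of $\{1_{gA}:g\in L\}$. So any continuous affine inequality satisfied by all $1_{gA}$ is satisfied by this constant function. We call this *averaging over $L$*.

**Ultrapowers.** Fix a free ultrafilter $\omega$ on $\mathbb N$. If $G$ acts on a probability algebra $\mathcal B$, sequences in $G$ induce a group $G^\omega$ of automorphisms of the ultrapower $\mathcal B^\omega$.

For $g=(g_n)$ we have $S(g)=(S(g_n))$. One inclusion is clear. For the other, a maximal set $A_n$ disjoint from $g_nA_n$ satisfies $A_n\cup g_nA_n\cup g_n^{-1}A_n=S(g_n)$. Consequently $\delta(G^\omega)=\delta(G)$.

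The usual diagonal argument gives the following saturation property.

> **(Sat)** Fix finitely many functions of $g\in G^\omega$ of the form $\mu(gA\cap B)$ or $\mu(S(g)\cap C)$, with $A,B,C\in\mathcal B^\omega$. If they converge along a sequence in $G^\omega$, then a single element of $G^\omega$ realizes all the limits.

**MIF groups.** If $\Gamma$ is MIF and $\mathbb F$ is a finitely generated free group, then for any finite set of non-trivial elements of $\Gamma*\mathbb F$ there is a retraction onto $\Gamma$ that kills none of them. See [HO, §5] and [ACTT, Proposition 2.3].

**Lemma 1.** *Among $m\ge2/d$ sets of a common measure $e\ge d>0$, two intersect in measure at least $d^2/2$.*

*Proof.* Let $M$ be the largest measure of a pairwise intersection. Cauchy–Schwarz, applied to the sum of the indicators, gives $m^2e^2\le me+m^2M$. Hence $M\ge e^2/2$. ∎

**Lemma 2.** *For every $\eta>0$ there are an integer $n$ and a finite set $W$ of words of the form*
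$$\mathsf x^{e_1}\mathsf y^{\pm1}\cdots\mathsf x^{e_r}\mathsf y^{\pm1}\qquad(r\ge1,\ e_i\ne0)\tag{1}$$
*with the following property. For any automorphisms $g,h$, there is $w\in W$ such that*
$$\mu\big(S(w(h,g))\setminus S(g)\big)\le\eta\quad\text{and}\quad F(w(h,g))\supset\bigcap_{i=0}^ng^iF(h).$$

*Proof.* For every automorphism $a$,
$$F([a,g])\supset\big(F(a)\cap gF(a)\big)\cup\big(F(g)\cap aF(g)\big).\tag{2}$$
Let $n=\lceil2/\eta^2\rceil$. Put $h_0=h$ and $h_{i+1}=[h_i^{j_i},g]$, with exponents $1\le j_i\le\lceil2/\eta\rceil$ to be chosen. By (2), $h_n$ has the second required property.

Put $D_i=F(g)\cap S(h_i)$. Again by (2), $D_{i+1}\subset D_i\setminus h_i^{j_i}D_i$. As long as $\mu(D_i)>\eta$, Lemma 1 lets us choose $j_i$ with $\mu(D_{i+1})\le\mu(D_i)-\eta^2/2$. Thus $\mu(D_n)\le\eta$.

Let $W$ consist of the words for $h_n$, over all choices of exponents. The word for $h_1$ has the form (1) and ends in $\mathsf y^{-1}$. If the word for $h_i$ has these properties, so does its $j_i$-th power, say $v\mathsf y^{-1}$. The next word is $v\mathsf yv^{-1}\mathsf y^{-1}$, which has them too. ∎

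## 3. Proof of Theorem C

Suppose that $0<\mu(kJ\cap J)<\mu(J)$ for some $k\in G$. Replace $G$ by $\langle K,kKk^{-1}\rangle$ and $X$ by $J\cup kJ$, with normalized measure. Then $G$ is discrete and ergodic. The set $F=X\setminus J$ has measure $\epsilon\in(0,1/2)$. We will construct non-trivial elements with arbitrarily small support.

### Step 1. The set $F$ can be moved by arbitrarily small amounts

Let $d=\inf\{\mu(gF\setminus F):g\in G,\ gF\ne F\}$. We claim that $d=0$.

Otherwise choose $g$ such that $E=gF\setminus F$ satisfies $d\le\mu(E)<d+d^2/2$. For $u\in K$ we have $uE\setminus E=ugF\setminus gF$. This set is null or has measure at least $d$. So distinct $K$-translates of $E$ intersect in measure less than $d^2/2$.

By Lemma 1, $E$ has only finitely many $K$-translates. Since $0<\mu(E)\le\epsilon<\mu(J)$, this contradicts total ergodicity.

From now on replace the algebra and the group by their ultrapowers, so that (Sat) holds. Averaging in each coordinate shows that $G$ is still ergodic on $X$ and that $G_F$ is ergodic on $X\setminus F$.

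### Step 2. Flats and transport

Call $C$ a *flat* if $\mu(C)\le\epsilon$ and $G_C$ is ergodic on $X\setminus C$. The sets $\varnothing$ and $F$ are flats, and $G$ permutes the flats. The intersection of two flats is a flat, because their complements overlap.

A limit in measure $C$ of flats $C_m$ is also a flat. Indeed, let $Z,Z'\subset X\setminus C$ be non-null. Averaging gives $g_m\in G_{C_m}$ with $\liminf\mu(g_mZ\cap Z')>0$. Then (Sat) gives $g\in G_C$ with $\mu(gZ\cap Z')>0$.

**Lemma 3.** *If $A,B$ are flats of equal measure, there is $k\in G_{A\cap B}$ with $kA=B$.*

*Proof.* By (Sat), choose $k\in G_{A\cap B}$ maximizing the measure of the flat $C=kA\cap B$. Note that $C\supset A\cap B$. If $kA\ne B$, then $kA\setminus C$ and $B\setminus C$ are both non-null. Some $u\in G_C$ moves a non-null part of the first set into the second. Then $uk$ contradicts maximality. ∎

Call $H\subset F$ a *hole* if $F\setminus H$ is a flat. Holes are closed under limits and countable unions. By Step 1 there are non-null holes $F\setminus gF$ of arbitrarily small measure.

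Put $N=\{g\in G:gF=F\}$ and $N(H)=N\cap G_{F\setminus H}$. The group $N$ permutes the holes.

**Lemma 4.** *For every non-null hole $H$, the group $N(H)$ is ergodic on $H$. In particular, $N$ is ergodic on $F$.*

*Proof.* Given non-null $Z,Z'\subset H$, choose $g\in G_{F\setminus H}$ with $gZ\cap Z'$ non-null. Lemma 3 gives $k\in G_{gF\cap F}$ with $kgF=F$. Then $kg\in N(H)$ and $kgZ\supset gZ\cap Z'$. ∎

### Step 3. The flats inside $F$ form a σ-algebra

We first record a criterion.

> **(H)** Let $Y\subset F$. Suppose that for every non-null $Z\subset Y$ and every $\eta>0$ there is a hole $D$ with $\mu(D\cap Z)>0$ and $\mu(D\setminus Y)\le\eta\,\mu(D\cap Z)$. Then $Y$ is a hole.

To prove this, use Zorn's lemma to take a maximal hole $H$ with $\mu(H\setminus Y)\le\eta\,\mu(H\cap Y)$. If $Z=Y\setminus H$ were non-null, then $H\cup D$ would be a larger such hole. So $Y\subset H$ and $\mu(H\setminus Y)\le\eta$. Hence $Y$ is a limit of holes.

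We verify (H) by an extremal argument. Fix a non-null $Z\subset F$ and a hole of small measure $s>0$. Among its $N$-translates choose, by (Sat), a hole $D$ maximizing $\mu(D\cap Z)$. This maximum is positive by Lemma 4.

For any hole $H$, average the inequality $\mu(uD\cap Z)\le\mu(D\cap Z)$ over $u\in N(H)$. This gives
$$\mu(D\cap H)\,\mu(Z\cap H)\le\mu(H)\,\mu(D\cap Z\cap H).\tag{3}$$

*Intersections of holes.* Let $B\subset F$ be a flat disjoint from $Z$. For $v\in N(F\setminus B)$, the hole $vD$ contains $D\cap B$. So (3) gives
$$\mu(D\cap B)\,\mu(Z\cap vD)\le s\,\mu(D\cap Z\cap vD).$$
Averaging over $v$ replaces $1_{vD}$ on $F\setminus B$ by the positive constant $\mu(D\setminus B)/\mu(F\setminus B)$. Cancelling this constant, we obtain
$$\mu(D\cap B)\le\frac{s}{\mu(Z)}\,\mu(D\cap Z).$$
The same $D$ works for every such $B$, and $s$ can be arbitrarily small. Thus (H) applies to $Y=F\setminus(B_1\cup B_2)$ for any flats $B_1,B_2\subset F$. In other words, the intersection of two holes is a hole.

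*Complements of holes.* Let $H_0$ be a hole disjoint from $Z$. For $v\in N$, the set $(D\cap H_0)\cup vD$ is now known to be a hole. So (3) gives
$$\mu(D\cap H_0)\,\mu(Z\cap vD)\le2s\,\mu(D\cap Z\cap vD).$$
Averaging over $v\in N$ yields
$$\mu(D\cap H_0)\le\frac{2s}{\mu(Z)}\,\mu(D\cap Z).$$
Thus (H) applies to $Y=F\setminus H_0$.

The holes therefore form a σ-algebra on $F$, and it coincides with the family of flats contained in $F$. It is atomless, because by Lemma 4 every non-null subset of $F$ meets arbitrarily small holes.

Now define
$$\mathcal A=\{Y:\ Y\cap gF\text{ is a flat for every }g\in G\}.$$
This is a $G$-invariant σ-algebra containing all flats. It is atomless, because every non-null set meets a translate of $F$.

**Lemma 5.** *Every $Y\in\mathcal A$ with $\mu(Y)\le\epsilon$ is a flat.*

*Proof.* Choose $g$ maximizing the measure of the flat $C=gF\cap Y$. If $C\ne Y$, then $gF\setminus C$ and $Y\setminus C$ are both non-null. An element of $G_C$ then increases the overlap, as in Lemma 3. Hence $Y=C$. ∎

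**Lemma 6.** *Let $E,A_1,\dots,A_m\in\mathcal A$ be disjoint, with total measure at most $\epsilon$, and let the $A_i$ have equal measure. For every partial injection $\sigma$ of $\{1,\dots,m\}$, there is $h\in G_E$ with $hA_i=A_{\sigma(i)}$ on the domain of $\sigma$.*

*Proof.* Suppose $h\in G_E$ works for the indices in a set $I$, and let $j$ be another index in the domain. Put $C=E\cup\bigcup_{i\in I}A_{\sigma(i)}$. The disjoint unions $C\cup hA_j$ and $C\cup A_{\sigma(j)}$ are flats of equal measure. Lemma 3 gives $k\in G_C$ with $khA_j=A_{\sigma(j)}$. Replace $h$ by $kh$ and continue. ∎

### Step 4. Shrinking supports

Fix an integer $q\ge2/\epsilon$. Let $g\in G$ act non-trivially on $\mathcal A$; such elements exist by ergodicity. Let $\eta>0$. We will find $g'\in G$, also non-trivial on $\mathcal A$, with
$$\mu(S(g'))\le(1-1/q)\,\mu(S(g))+2\eta.\tag{4}$$
Since $q$ is fixed and $\eta$ is arbitrary, iterating (4) contradicts discreteness.

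Take $n$ and $W$ from Lemma 2, and let $0<\theta\le\epsilon/4$. Since $\mathcal A$ is atomless, $X$ can be partitioned into $q$ sets $E\in\mathcal A$ of measure $1/q$, each with $\mu(gE\triangle E)<\theta$. This follows from Rokhlin's lemma on the aperiodic part of $g|_{\mathcal A}$, and by dividing fundamental domains on the periodic parts. Choose a part $E$ with
$$\mu(E\cap S(g))\ge\mu(S(g))/q.$$

Next choose $P\in\mathcal A$ with $0<\mu(P)<\theta$ and $P\cap gP=\varnothing$. Put $E'=E\setminus(P\cup gP)$. If $\theta$ was taken small enough in terms of $n$ and $\eta$, then
$$\mu\Big(E\setminus\bigcap_{i=0}^ng^iE'\Big)\le\eta.\tag{5}$$

We use $P\cup gP$ to keep the words of $W$ non-trivial. For $w\in W$, list its letters $l_1,\dots,l_r\in\{\mathsf x^{\pm1},\mathsf y^{\pm1}\}$ in order of application. Choose sets $A^w_0,\dots,A^w_r\in\mathcal A$ inside $P\cup gP$ such that:

* all the sets, over all $w\in W$, are disjoint and have the same positive measure;
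* $A_i^w=g^{\pm1}A_{i-1}^w$ whenever $l_i=\mathsf y^{\pm1}$.

This is possible because no two $\mathsf y$-letters in (1) are adjacent. For each $\mathsf y$-letter, use a new small piece of $P$ and its $g$-image, in the appropriate order. Use further new pieces of $P$ for the remaining sets.

Since the words are reduced, the requirements $h^{\pm1}A^w_{i-1}=A^w_i$ for $l_i=\mathsf x^{\pm1}$ define a partial injection of this family. Lemma 6 realizes them by some $h\in G_{E'}$. Then $w(h,g)A_0^w=A_r^w\ne A_0^w$, so every $w(h,g)$ is non-trivial on $\mathcal A$.

By Lemma 2 and (5), one of the elements $g'=w(h,g)$ satisfies (4). This proves Theorem C. ∎

**Proof of Corollary D.** Suppose the action is discrete, and let $J$ be the support of the subgroup. By Theorem C and ergodicity, the translates of $J$ form a finite partition with $r\ge2$ parts. Take non-trivial elements $a,b$ supported in different parts. Every $r!$-th power preserves each part. So $[a,x^{r!}bx^{-r!}]$ is a non-trivial mixed identity, a contradiction. ∎

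## 4. Proof of Theorem A

Suppose that $g\notin\Gamma$ and that $\Lambda=\langle\Gamma,g\rangle$ is discrete. After discarding an invariant null set, the action is free and $g$ is a bijection of the form $gx=c(x)x$, with $c:X\to\Gamma$. Multiplying $g$ by an element of $\Gamma$, we may assume that $c$ takes the value $1$ on a non-null set, and some value $\gamma\ne1$ on another. The space $X$ is atomless.

We pass to a limit action, which is still discrete, and find there a set that violates Theorem C.

### Step 1. The limit action

In both cases we define a free action of a group $\Delta\ge\Gamma$ on a product $(Y,\nu)$ of copies of $(X,\mu)$. We also define homomorphisms $\phi_n:\Delta\to\Gamma$ and maps $\pi_n:X\to Y$. A *box* is a finite intersection of sets each depending on one coordinate.

*Case 1.* Let $\Delta=\Gamma*\langle a\rangle*\langle b\rangle$, with $a,b$ of infinite order. Let
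$$Y=\{y:\Delta\to X\ :\ y(\beta\lambda)=\beta y(\lambda)\text{ for }\beta\in\Gamma\}\cong X^{\Gamma\backslash\Delta},$$
with the action $(\lambda'y)(\lambda)=y(\lambda\lambda')$. This action is essentially free.

By the MIF property, there are retractions $\phi_n:\Delta\to\Gamma$ such that each $\lambda\ne1$ has $\phi_n(\lambda)\ne1$ eventually. In particular, $\phi_n(\lambda)\to\infty$ for $\lambda\notin\Gamma$. Put
$$\pi_n(x)(\lambda)=\phi_n(\lambda)x,\qquad g_1(y)=c(y(1))\,y,\qquad G=\langle\Delta,g_1\rangle.$$
Then $\pi_n$ intertwines $g$ with $g_1$.

*Case 2.* Let $\Delta=\Gamma$ act diagonally on $Y=X^4$, and let $\phi_n=\mathrm{id}$. Let $z\ne1$ be central. By mixing and separability, we can choose powers $z_{1,n},\dots,z_{4,n}$ of $z$, one after another, so that
$$\mu\Big(\bigcap_iz_{i,n}^{-1}A_i\Big)\to\prod_i\mu(A_i)$$
for all measurable $A_1,\dots,A_4$. Put
$$\pi_n(x)=(z_{i,n}x)_{i\le4},\qquad g_i(y)=c(y_i)\,y,\qquad G=\langle\Delta,g_1,\dots,g_4\rangle.$$
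Then $\pi_n$ intertwines $z_{i,n}^{-1}gz_{i,n}$ with $g_i$.

In both cases $G$ lies in the full group of $\Delta\curvearrowright Y$. Moreover, $\pi_n(\phi_n(\lambda)x)=\lambda\pi_n(x)$, and the mixing assumptions give $\mu(\pi_n^{-1}Q)\to\nu(Q)$ for every box $Q$.

*The group $G$ is discrete.* Let $w$ be a word in the generators of $G$. Following it letter by letter gives a countable partition of $Y$ into boxes $Q_l$ on which $w$ acts as an element $\lambda_l\in\Delta$. The corresponding word $w_n\in\Lambda$ acts on $\pi_n^{-1}Q_l$ as $\phi_n(\lambda_l)$.

The probability vectors $(\mu(\pi_n^{-1}Q_l))_l$ converge to the probability vector $(\nu(Q_l))_l$ pointwise, hence in $\ell^1$. By freeness,
$$\mu(S(w_n))\longrightarrow\sum_{\lambda_l\ne1}\nu(Q_l)=\nu(S(w)).$$
Thus $\delta(G)\ge\delta(\Lambda)>0$.

### Step 2. Two elements of infinite order with non-null fixed sets

*Case 1.* Put $u_1=g_1ag_1a^{-1}$ and $u_2=bu_1b^{-1}$. The element $u_1$ fixes $y$ whenever $c(y(1))=c(y(a^{-1}))=1$, which happens with positive probability.

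Let $\tau=\gamma a\gamma a^{-1}$ and $j\ge1$. Then $u_1^j$ acts as $\tau^j\ne1$ wherever $c\circ y$ equals $\gamma$ at all the points
$$a^{-1}\tau^i,\qquad a\gamma a^{-1}\tau^i\qquad(0\le i<j).$$
These points lie in distinct cosets of $\Gamma$, because their reduced forms contain different numbers of $a$-letters. So the event has positive measure, and $u_1$ has infinite order.

Put $\Delta_1=\Gamma*\langle a\rangle$. Let $\mathcal B_1$ be the σ-algebra generated by $y|_{\Delta_1}$, and let $\mathcal B_2=b\mathcal B_1$.

*Case 2.* Put $u_1=g_1g_2^{-1}\gamma$ and $u_2=g_3g_4^{-1}\gamma$. The element $u_1$ fixes $y$ whenever $c(y_1)=1$ and $c(y_2)=\gamma$. On the invariant set $\{y_1=y_2\}$ it acts as $\gamma$.

For $j\ge1$, the boxes associated with $u_1^j$ have the form $A_l\times B_l\times X^2$. The sets $A_l\cap B_l$ partition $X$, so one of them is non-null. The corresponding box has positive measure, and $u_1^j$ acts on it as $\gamma^j\ne1$. So $u_1$ has infinite order.

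Put $\Delta_1=\Gamma$. Let $\mathcal B_1$ be generated by the first two coordinates and $\mathcal B_2$ by the last two.

In both cases $\mathcal B_1$ and $\mathcal B_2$ depend on disjoint sets of coordinates, so they are independent. The pair $(u_2,\mathcal B_2)$ is an isomorphic copy of $(u_1,\mathcal B_1)$.

Let $P_i$ be the set of points with infinite $u_i$-orbit. It is not conull, because $F(u_i)$ is non-null. It is not null, because otherwise the non-trivial elements $u_i^{n!}$ would have supports tending to zero.

### Step 3. Invariant sets of the powers of $u_i$

**Claim.** *We have $P_i\in\mathcal B_i$, and for every $j\ge1$, every $u_i^j$-invariant subset of $P_i$ lies in $\mathcal B_i$.*

It suffices to treat $i=1$. As a $\Delta_1$-space, $Y$ is a product $Y_1\times Y'$, where $Y_1$ corresponds to $\mathcal B_1$. The action on $Y_1$ is essentially free.

The action on $Y'$ is mixing. This is clear in case 2. In case 1, the free factor $\Delta_1$ is malnormal in $\Delta$, so it permutes the cosets $\Gamma\lambda$ with $\lambda\notin\Delta_1$ freely. Hence $Y'$ is a Bernoulli shift.

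We can write $u_1^n(x,y')=(\kappa_n(x)x,\kappa_n(x)y')$ with $\kappa_n:Y_1\to\Delta_1$. By freeness, $P_1=P\times Y'$ for some $P\subset Y_1$. For $x\in P$ the elements $\kappa_n(x)$ are distinct, so they tend to infinity.

Apply mixing and dominated convergence to bounded product functions. This shows that $u_1^n\to0$ weakly on the invariant subspace $L^2(P)\otimes L^2_0(Y')$. So every $u_1^j$-invariant function on $P_1$ depends only on $x$, which proves the claim.

### Step 4. Applying Theorem C

Put $J=P_1\cup P_2$. By independence, $0<\nu(J)<1$. The group $\Delta$ contains a mixing transformation of $Y$, namely $b$ or $z$. So some translate of $J$ is neither equal to $J$ nor disjoint from it.

Pass to the discrete group $G^\omega$. Let $L_i$ consist of the elements $(u_i^{m_n})_n$ such that each fixed positive integer divides $m_n$ for $\omega$-almost all $n$. The group $L_i$ is divisible and acts trivially outside $P_i$. Therefore $K=\langle L_1,L_2\rangle$ acts trivially outside $J$ and has no proper finite index subgroup. It remains to show that $K$ is ergodic on $J$.

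Let $Z=(Z_n)\subset J$ be non-null and $K$-invariant. Then
$$\lim_\omega\ \sup_m\ \|1_{u_i^{n!m}Z_n}-1_{Z_n}\|_2=0.$$
By the mean ergodic theorem, the distance from $1_{Z_n}$ to the $u_i^{n!}$-invariant functions tends to zero along $\omega$. By the claim, $Z^{(i)}=Z\cap P_i$ belongs to $\mathcal B_i^\omega$.

The algebras $\mathcal B_1^\omega$ and $\mathcal B_2^\omega$ are independent. By symmetry, assume that $Z^{(1)}$ is non-null. It is disjoint from $P_2\setminus Z^{(2)}$, so independence forces $Z^{(2)}=P_2$. The same argument then gives $Z^{(1)}=P_1$, so $Z=J$.

Thus $K$ is totally ergodic on $J$, contradicting Theorem C. ∎

## 5. Proof of Theorem B

We use two published results.

* **Furstenberg's formula** [F, §3]. Let $T$ be ergodic with Kronecker factor $Z$, and let $\bar f$ be the projection to $Z$ of a bounded function $f$. For $Q\ge1$, the averages $\frac1N\sum_{n\le N}(f\circ T^{Qn})(f\circ T^{-Qn})$ converge in $L^2$ to the function $z\mapsto\int_Z\bar f(z+Qy)\bar f(z-Qy)\,dy$.
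* **The Pollard–Kneser inequality** [T, §1]. Let $A$ have Haar measure $p$ in a compact connected abelian group, and let $0\le s\le p$. Then
$$\int\min(1_A*1_A,s)\ge s\min(2p-s,1).$$

The last inequality also holds for $s>p$, since the left side is then $p^2$. It extends to functions $0\le f\le1$ of mean $p$: apply it to the subgraph of $f$ in the product with a circle, and use Jensen's inequality. Equivalently,
$$\int(s-f*f)_+\le s(1+s-2p)_+.\tag{6}$$

Write
$$\operatorname{Av}_n\xi_n=\lim_{r\to\infty}\lim_{N\to\infty}\frac1N\sum_{j=1}^N\xi_{r!j}.$$

**Lemma 7.** *Let $T$ be an automorphism of a standard finite measure space, and let $E$ be measurable. The limits*
$$p=\operatorname{Av}_n1_E\circ T^n,\qquad\alpha=\operatorname{Av}_n(1_E\circ T^n)(1_E\circ T^{-n})$$
*exist in $L^2$. They satisfy $\int p=\mu(E)$ and $\operatorname{Av}_n\mu(E\cap T^nE)=\int p^2$. For every $s>0$,*
$$\int(s-\alpha)_+\le s\int(1+s-2p)_+.$$

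*Proof.* The function $p$ is the conditional expectation of $1_E$ on the σ-algebra generated by the sets invariant under some positive power of $T$. This gives the statements about $p$.

For the rest, ergodic decomposition and dominated convergence reduce us to an ergodic probability space. Let $f$ be the projection of $1_E$ to the Kronecker factor $Z$. The groups $r!Z$ decrease to the identity component $Z_0$. So Furstenberg's formula gives
$$p(z)=\int_{Z_0}f(z+y)\,dy,\qquad\alpha(z)=\int_{Z_0}f(z+y)f(z-y)\,dy.$$
Fix $z$ and put $f_z(y)=f(z+y)$ for $y\in Z_0$. Then $\alpha(z+y)=(f_z*f_z)(2y)$. Doubling preserves Haar measure on the connected group $Z_0$. Apply (6) to $f_z$ and integrate over $z$. ∎

Now let $\Gamma\curvearrowright X$ be as in Theorem B, and put $t=\delta(\Gamma)>0$.

### Step 1. An extremal action of a free group

There are $g_n\in\Gamma$ of order greater than $n$ with $\mu(S(g_n))\to t$. To obtain them, apply Lemma 2 to an element $g\ne1$ of nearly minimal support. By (1), the words $w(\mathsf x,g)^j$ with $w\in W$ and $1\le j\le n$ are non-trivial in $\Gamma*\langle\mathsf x\rangle$. So the MIF property provides an $h$ at which none of them vanishes.

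By the mean ergodic theorem, there is a finite set $R_n\subset\Gamma$ such that every translate $xR_n$ contains an element $k$ with
$$\mu(S(g_n)\cap kS(g_n))\le\mu(S(g_n))^2+1/n.$$
By the MIF property, choose $x$ so that, for all $k\in xR_n$, the pair $g_n,\,kg_nk^{-1}$ satisfies no non-trivial relation of length at most $n$. Take $k\in xR_n$ satisfying the displayed inequality, and put $h_n=kg_nk^{-1}$.

In the ultrapower, $g=(g_n)$ and $h=(h_n)$ generate a free group whose non-trivial elements have support of measure at least $t$. Moreover,
$$\mu(S(g))=\mu(S(h))=t,\qquad\mu(S(g)\cap S(h))\le t^2.$$
Restrict to a separable invariant subalgebra containing, for each element of $\langle g,h\rangle$, a maximal set disjoint from its image. This preserves supports, so we may assume that the space is standard.

### Step 2. Counting fixed points and 3-cycles

Put
$$A=S(g)\cap S(h),\qquad E=S(g)\setminus A,\qquad D=S(h)\setminus A.$$
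Write $\mu(E)=\mu(D)=\rho t$. Then $\mu(A)=(1-\rho)t$, so $\rho\ge1-t$.

For $n,m\ge1$, let $w=[g^n,h^m]$ and
$$T_{n,m}=\{x\in A:\ g^{n}x,\,g^{-n}x\in E,\quad h^{m}x,\,h^{-m}x\in D\}.$$
The element $w$ fixes the complement of $S(g)\cup S(h)$, which has measure $1-t-\rho t$. It also fixes $E\cap g^nE$ and $D\cap h^mD$. For $x\in T_{n,m}$, direct evaluation gives the 3-cycle
$$x\mapsto g^nx\mapsto h^mx\mapsto x.$$
Its three points lie in $A$, $E$ and $D$ respectively. Since $w^3\ne1$, we have $\mu(F(w^3))\le1-t$. Therefore
$$\rho t\ge\mu(E\cap g^nE)+\mu(D\cap h^mD)+3\mu(T_{n,m}).$$

Apply Lemma 7 to $(g|_{S(g)},E)$ and to $(h|_{S(h)},D)$, obtaining functions $p,\alpha$ and $p',\alpha'$. Averaging in $n$ and $m$ gives
$$\rho t\ge\int_{S(g)}p^2+\int_{S(h)}p'^2+3\int_A\alpha\alpha'.$$
Pointwise, $\alpha\alpha'\ge s^2-s(s-\alpha)_+-s(s-\alpha')_+$. Lemma 7 now yields
$$\rho t\ge3s^2(1-\rho)t+\int_{S(g)}\Phi(p)+\int_{S(h)}\Phi(p'),\tag{7}$$
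where $\Phi(x)=x^2-3s^2(1+s-2x)_+$.

### Step 3. The numerical estimate

Take $s=0.15$. Put $y=x-0.49$ and $\ell(x)=0.228625+1.115\,y$. Then
$$\Phi(x)-\ell(x)=\min\{y^2,\ y^2-0.135\,y+0.011475\}\ge0,$$
because the second quadratic has negative discriminant.

The functions $p$ and $p'$ have mean $\rho$ on $S(g)$ and $S(h)$ respectively. Dividing (7) by $t$ therefore gives
$$\rho\ge0.0675(1-\rho)+2\ell(\rho)=0.491675+2.1625\,(\rho-0.49).$$
This is false for $\rho\ge0.49$. Hence $1-t\le\rho<0.49$, and $t>0.51$. ∎
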